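\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend,linesnumbered,noline]{algorithm2e}
\usepackage{hyperref}

\newcommand{\blf}{\mathbf{b}}
\newcommand{\st}{\mathbf{s}}
\newcommand{\notS}{\overline{S}}
\newcommand{\notT}{\overline{T}}
\newcommand{\notX}{\overline{X}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{{\bf Subverted Majorities in Heterogeneous Social Networks}\\A Short Proof that a Swing Player Exists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In a \emph{discrete preference game}, each member of a social network holds a private binary belief and states a public opinion. She pays for departing from her belief and for disagreeing with her neighbors, and the relative weight of the two costs varies from player to player. Auletta, Caragiannis, Ferraioli, Galdi and Persiano proved that, if the number of players is odd and some player is not \emph{stubborn}, then one can compute in polynomial time beliefs for which one best response, made by a \emph{swing} player, overturns the majority for good. Their proof is a long case analysis of locally optimal bisections.

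We give a short, self-contained proof of the full theorem. It rests on one observation: a vertex that prevents a bisection from yielding a swing player becomes a candidate swing player herself when she is moved to the other side, and this move makes the cut smaller. The resulting algorithm is a single loop, executed at most once for each edge of the network.
\end{abstract}

\section{Introduction}
What people say in public depends on what they believe and on what their friends say. The opinion announced by most members of a group may therefore differ from the belief held by most of them. Auletta, Caragiannis, Ferraioli, Galdi and Persiano~\cite{swing} determined the networks in which this can happen when each member resists social pressure to her own degree. This paper gives a much simpler proof of their result.

\paragraph*{Our setting.}
The players are the vertices of a simple undirected graph $G=(V,E)$, whose order $n=2m+1$ is odd. Player $x$ has neighborhood $N(x)$, degree $d(x)$, a \emph{stubbornness level} $\alpha_x\in(0,1)$ and a \emph{belief} $\blf(x)\in\{0,1\}$. A \emph{state} $\st$ gives each player an \emph{opinion} $\st(x)\in\{0,1\}$, and in that state $x$ pays
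\begin{equation}\label{eq:cost}
c_x(\st)=\alpha_x\,|\st(x)-\blf(x)|+(1-\alpha_x)\sum_{y\in N(x)}|\st(x)-\st(y)|.
\end{equation}
A \emph{best response move}, or simply a \emph{move}, is a change of opinion by one player that strictly lowers her cost. A state that allows no move is an \emph{equilibrium}. Play begins in the \emph{truthful} state $\st=\blf$. The assignment $\blf$ is \emph{subvertable} if most beliefs are $0$ and yet some sequence of moves leads from the truthful state to an equilibrium in which most opinions are $1$. The next two definitions come from~\cite{swing}.

\begin{definition}[Stubborn vertex]
Put $a_x=\lfloor\alpha_x/(1-\alpha_x)\rfloor$. We call $x$ \emph{stubborn} when $a_x\geq\min\{d(x),\,n-1-d(x)\}$.
\end{definition}

\begin{definition}[Swing vertex]\label{def:swing}
Let $\blf$ be a subvertable assignment in which exactly $m+1$ beliefs are $0$. We call $u$ a \emph{swing} vertex for $\blf$ when
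\begin{enumerate}
\item $\blf(u)=0$;
\item in the truthful state, switching to opinion $1$ is a move for $u$;
\item in the state reached by this move, no vertex with belief $1$ has a move.
\end{enumerate}
\end{definition}

\paragraph*{Our contribution.}
We reprove the main theorem of~\cite{swing}, including its algorithmic part:
\begin{center}
\emph{one non-stubborn vertex suffices for a subvertable assignment with a swing vertex to exist,\\ and both can be found in polynomial time.}
\end{center}
As in~\cite{swing}, we look for a bisection of $G$ whose larger side contains a \emph{good} vertex, which will be the swing player, and no \emph{obstruction}, that is, no vertex that would desert the new majority. Our whole argument is that \emph{among the bisections that have a good vertex, one that cuts the fewest edges has no obstruction}. Indeed, moving an obstruction across the cut gives a bisection that cuts fewer edges and in which the moved vertex is good.

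\paragraph*{Previous work.}
Opinion formation by repeated averaging goes back to DeGroot~\cite{degroot} and to Friedkin and Johnsen~\cite{fj}, and was studied as a game by Bindel, Kleinberg and Oren~\cite{bko}. The discrete games considered here are due to Ferraioli, Goldberg and Ventre~\cite{fgv} and to Chierichetti, Kleinberg and Oren~\cite{cko}. Auletta et al.\ first characterized the networks whose majority can be subverted for the majority dynamics~\cite{minority}, which is the case in which every $a_x$ is $0$, and then for arbitrary stubbornness levels~\cite{swing}. See~\cite{robustness,retention} for their later work on the subject. The paper~\cite{swing} also contains a hardness result for smaller minorities, which we do not treat.

The proof in~\cite{swing} starts from a bisection that minimizes a stubbornness-dependent potential under exchanges of up to three pairs of vertices. It creates a good vertex by further exchanges, guided by a notion of rank, and then deals with the obstructions that these exchanges produce. This takes nineteen lemmas and an algorithm with two subprocedures. We need neither that potential, nor ranks, nor any analysis of cases.

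Several ingredients of our proof are taken from these papers. Good bisections and the reduction to them (Lemma~\ref{lem:reduction}) are from~\cite{swing}, and the monotonicity argument that completes the reduction appears in~\cite{minority}. Lemma~\ref{lem:start} is a direct form of a consequence of~\cite[Lemmas 3 and 4]{swing}. Moving a vertex from the larger side to the smaller one is used in~\cite{minority} to show that no vertex on the larger side of a minimum bisection has most of its neighbors across the cut. The first warm-up case of~\cite{swing} applies the same move once, and notes that the moved vertex becomes good. What we add is to minimize the cut \emph{only over the bisections that have a good vertex}. This family is closed under the move, so the move can be repeated and no other step is needed. We are not aware of an earlier proof along these lines. All the facts that we use are proved below.

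\paragraph*{Notation.}
For $X\subseteq V$ we write $\notX=V\setminus X$. The number of neighbors of $x$ in $X$ is $W(x,X)$, and the number of edges between $X$ and $\notX$ is $W(X,\notX)$. For every vertex $x$ we set
$$\delta_X(x)=W(x,X)-W(x,\notX)=2W(x,X)-d(x).$$
Since $G$ has no loops, $\delta_X(x)$ does not change when $x$ itself is added to or removed from $X$.

\section{Definitions and Technical Overview}
A \emph{bisection} is a partition $(S,\notS)$ of $V$ with $|S|=m+1$ and $|\notS|=m$. We name it by its larger side $S$, and call $W(S,\notS)$ its \emph{width}. A vertex $x\in S$ is
\begin{itemize}
\item a \emph{good vertex} of $S$ if $\delta_S(x)>a_x$;
\item an \emph{obstruction} of $S$ if $\delta_S(x)<-a_x$.
\end{itemize}
The bisection is \emph{good} if it has a good vertex and no obstruction. We show in turn that a good bisection is all we need, that some bisection has a good vertex, and that an obstruction can always be traded for a smaller width.

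\paragraph*{A good bisection is enough.}
The first lemma is the only place where the proof of the theorem refers to the game.

\begin{lemma}\label{lem:reduction}
Let $S$ be a good bisection with good vertex $u$, and let $\blf$ be $1$ on $S\setminus\{u\}$ and $0$ elsewhere. Then $\blf$ is subvertable and $u$ is a swing vertex for it. Furthermore, after the move of $u$, every maximal sequence of moves is finite and ends in an equilibrium in which all of $S$ has opinion $1$.
\end{lemma}
\begin{proof}
Identify a state with the set $X$ of vertices that have opinion $1$. By~\eqref{eq:cost}, the cost to $x$ of opinion $0$ minus the cost of opinion $1$ is
\begin{equation}\label{eq:gain}
g_x(X)=(1-\alpha_x)\,\delta_X(x)+\alpha_x\,(2\blf(x)-1).
\end{equation}
So $x\notin X$ has a move if and only if $g_x(X)>0$, and $x\in X$ has a move if and only if $g_x(X)<0$. The value $g_x(X)$ does not depend on the opinion of $x$, and does not decrease when $X$ grows.

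The truthful state is $S\setminus\{u\}$, so exactly $m+1$ beliefs are $0$, including that of $u$. As $\delta_S(u)$ is an integer, we have $\delta_S(u)\geq a_u+1>\alpha_u/(1-\alpha_u)$. Hence $g_u(S\setminus\{u\})=g_u(S)>0$, and $u$ has a move, which leads to the state $S$. Every $x\in S\setminus\{u\}$ has belief $1$ and $\delta_S(x)\geq-a_x\geq-\alpha_x/(1-\alpha_x)$, so $g_x(S)\geq0$. This gives the three conditions of Definition~\ref{def:swing}.

We have also shown that the state $X=S$ satisfies $g_x(X)\geq0$ for all $x\in X$. From a state with this property, every move adds a vertex to $X$. Such a move preserves the property, because the mover has $g_x>0$ and no $g_x$ decreases. Thus every maximal sequence of moves from $S$ stops after at most $m$ moves, in an equilibrium $X\supseteq S$. Since $|S|=m+1$, the assignment $\blf$ is subvertable.
\end{proof}

\paragraph*{A non-stubborn vertex can be made good.}
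It suffices to put as many of its neighbors as possible on its side.

\begin{lemma}\label{lem:start}
Let $u$ be non-stubborn. List the other $2m$ vertices with the neighbors of $u$ first, and let $S$ consist of $u$ and the first $m$ vertices of the list. Then $u$ is a good vertex of the bisection $S$.
\end{lemma}
\begin{proof}
We have $W(u,S)=\min\{d(u),m\}$, and so $\delta_S(u)=\min\{d(u),\,2m-d(u)\}>a_u$.
\end{proof}

\paragraph*{An obstruction is a good vertex for the other side.}
The two sides differ in size by one, so moving a vertex out of the larger side gives another bisection, with the roles of the sides exchanged.

\begin{lemma}\label{lem:flip}
Let $y$ be an obstruction of the bisection $S$. Then $T=\notS\cup\{y\}$ is a bisection of smaller width, and $y$ is a good vertex of $T$.
\end{lemma}
\begin{proof}
We have $|T|=m+1$ and $\notT=S\setminus\{y\}$. Therefore
$$\delta_T(y)=W(y,\notS)-W(y,S)=-\delta_S(y)>a_y.$$
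The edges from $y$ to $\notS$ leave the cut, the edges from $y$ to $S$ enter it, and no other edge is affected. Since $\delta_S(y)<-a_y\leq0$,
\[
W(T,\notT)=W(S,\notS)+\delta_S(y)<W(S,\notS).\qedhere
\]
\end{proof}

\section{Main theorem}
\begin{theorem}[Auletta et al.~\cite{swing}]\label{thm:main}
Let $G$ have odd order, and let the stubbornness levels be such that some vertex is not stubborn. Then there are a subvertable belief assignment $\blf$ and a swing vertex $u$ for $\blf$, and such a pair can be found in polynomial time.
\end{theorem}

\begin{algorithm}[htb]
\DontPrintSemicolon
\KwIn{A graph of odd order and the integers $a_x$, with some vertex not stubborn}
\KwOut{A good bisection $S$ and a good vertex $u$ of $S$}
Choose a non-stubborn vertex $u$ and build $S$ as in Lemma~\ref{lem:start}\;
\While{$S$ has an obstruction $y$}{
  $(S,u)\leftarrow(\notS\cup\{y\},\,y)$\;
}
\Return $(S,u)$\;
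\caption{Finding a good bisection}
\label{algo}
\end{algorithm}

\begin{proof}
Run Algorithm~\ref{algo}. By Lemma~\ref{lem:flip}, each iteration lowers the width, which is an integer between $0$ and $|E|$. So there are at most $|E|$ iterations. Each can be done in time $O(n+|E|)$ by recomputing $\delta_S$, and the integers $a_x$ are obtained from the (rational) levels $\alpha_x$ in polynomial time. The running time is therefore polynomial.

At every test of the loop condition, $S$ is a bisection and $u$ is a good vertex of $S$. This holds at the start by Lemma~\ref{lem:start}, and after each iteration by Lemma~\ref{lem:flip}. On exit $S$ has no obstruction, so it is good. By Lemma~\ref{lem:reduction}, the assignment that is $1$ exactly on $S\setminus\{u\}$ is subvertable and has $u$ as a swing vertex.
\end{proof}

\begin{remark}
As observed in~\cite{swing}, the hypothesis is also necessary. Suppose that all vertices are stubborn and that at most $m$ beliefs are $1$. As long as the state $X$ contains only vertices with belief $1$, every $x$ with belief $0$ has $\delta_X(x)\leq\min\{d(x),\,2m-d(x)\}\leq a_x$, and hence $g_x(X)\leq0$ by~\eqref{eq:gain}. So no vertex with belief $0$ ever moves, and opinion $1$ never gains the majority.
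\end{remark}

\end{document}
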